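\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Best approximation and two-sided error bounds in the maximum norm
for singularly perturbed convection-diffusion problems on arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

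\begin{abstract}
A convection-diffusion problem with a small diffusion parameter and a Lipschitz
convective field is considered in a Lipschitz domain in $\R^n$. To each point we attach
an explicit test function supported in a tube around a streamline. Three maximum-norm
results follow, none of which restricts the shape of the mesh elements.
(i)~In a convex polytope with inflow, outflow and characteristic faces, we obtain a linear
Petrov--Galerkin scheme with an M-matrix, whose error exceeds the best-approximation
error by at most a logarithmic factor.
(ii)~For general domains and fields, the tested residual of any approximation is
equivalent to its error, up to one logarithmic factor and the $L_\infty$ stability
constant of the problem.
(iii)~In the same generality, near-best approximations of any polynomial degree are
obtained, by residual minimisation or by randomised linear methods.
The diffusion parameter affects these bounds only through the logarithms and the
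stability constant. The price is that the test functions are not local to the mesh.
\end{abstract}

\section{Introduction}

The subject of this paper is the maximum-norm error of computed solutions of the problem
\begin{subequations}\label{eq:Lu}
\begin{align}
 Lu:=-\eps\Delta u-a\cdot\nabla u+b\,u&=f\quad\mbox{in }\Omega,\\
 u&=0\quad\mbox{on }\pt\Omega,
\end{align}
\end{subequations}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain, $\eps\in(0,1]$ and
$f\in L_\infty(\Omega)$. The coefficients are extended to $\R^n$ and satisfy, for some
constants $A,\Lambda\ge1$,
\begin{equation}\label{assmns}
 |a(x)|\le A,\qquad |a(x)-a(x')|\le\Lambda|x-x'|,\qquad 0\le b(x)\le\Lambda .
\end{equation}
Thus the field $a$ may vanish, have closed streamlines or touch the boundary tangentially.

For small $\eps$, the solution has layers that call for highly anisotropic meshes.
On such meshes, $\eps$-uniform maximum-norm error bounds are usually proved for one scheme
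and one family of meshes at a time. The proofs use bounds on high derivatives of $u$,
which are themselves hard to obtain \cite{RST08,KSt05}. One would prefer two statements
that involve neither the structure of the mesh nor that of the solution. The first is the
best-approximation property
\begin{equation}\label{best}
 \|u-U\|_\infty\le M\min_{v\in V_h}\|u-v\|_\infty
\end{equation}
for a computed solution $U$ in a finite element space $V_h$, with an at most logarithmic
factor $M$. It reduces $\eps$-uniform convergence to a question of interpolation.
The second is an a posteriori estimator that bounds $\|u-U\|_\infty$ from above and below.

The one-dimensional theory is well developed. Chen and Xu \cite{CX08} proved \eqref{best}
for a streamline-diffusion method on arbitrary grids, while negative-norm stability
\cite{And02} underlies a posteriori bounds on arbitrary grids \cite{Kop01}.
In two dimensions, \eqref{best} fails for the Galerkin method on anisotropic triangulations,
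even without convection \cite{Kop14}. With a posteriori analysis in mind, Franz and Kopteva
\cite{FK12,FK22} derived sharp $L_1$ bounds for the Green's function in the unit square
with horizontal convection. Assuming bounds of this type, Demlow, Franz and Kopteva
\cite{DFK23} proved that a residual estimator is reliable on shape-regular meshes.
Their estimator is efficient for a stronger error notion, which includes a seminorm of
the convective derivative of the error, but not for $\|u-U\|_\infty$ itself.
For $n\ge2$, we know of no earlier method that satisfies \eqref{best} on arbitrary meshes
uniformly in $\eps$, and of no earlier estimator that is two-sided in the maximum norm
alone on such meshes.

We obtain both. As in \cite{FK12,FK22}, we start from an explicit approximation of the
fundamental solution and cut it off. Our cut-off makes the resulting function $\psi_x$
an exact subsolution of the variable-coefficient adjoint equation:
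$L^*\psi_x=\delta_x-\omega_x$ with $\omega_x\ge0$. This turns \eqref{eq:Lu} into a mean
value identity, to which the maximum principle applies. The main task is then to show that
a logarithmic number of averaging steps reaches the boundary, uniformly in $\eps$, and
that this remains so when each step is followed by interpolation on an arbitrary mesh.

Several ingredients have a history. Local Green's functions were used as test functions
in \cite{Hem77,AGG09}, and monotone interpolation after a step along a characteristic
is the basis of semi-Lagrangian schemes \cite{CF95}. Our cut-off is modelled on the
heat-ball formula \cite{Wat73}, and our Gaussians on the density bounds along a flow in
\cite{MPZ21}. Iterated averaging is the idea of the walk on spheres \cite{Mul56}, whose
steps were counted for the Laplacian in \cite{Mot59,BB12}; counting them by a weighted
occupation time goes back to \cite{Mot59}. Walks on heat balls appear in \cite{DH18}
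and, for equations with drift, in \cite{BDLJ26}. The iteration in
Theorem~\ref{thm:general}(iii) is of the sequential Monte Carlo type \cite{Hal62,GM05}.

Section~\ref{sec:def} defines the test functions and states the main results,
Theorems~\ref{thm:mono}, \ref{thm:two} and~\ref{thm:general}. The test functions are
studied in Section~\ref{sec:test}. The three theorems are then proved in
Sections~\ref{sec:mono}, \ref{sec:two} and~\ref{sec:general}, respectively.
Section~\ref{sec:final} describes extensions and limitations.
\smallskip

\textit{Notation.} The letters $C$ and $c$ stand for positive constants that depend only
on $n$, $\Omega$, $A$, $\Lambda$ and any further data named in the statement at hand.
They {\it never depend on $\eps$ or on the mesh}; subscripted constants keep their values.
We write $\ip{v}{w}=\int_\Omega vw$ and $\|w\|_{\infty;D}=\sup_D|w|$, omitting $D=\Omega$.
For vectors and matrices, $\|\cdot\|_\infty$ is the maximum norm and the norm it induces.
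Finally, $d(x):=\dist(x,\R^n\setminus\Omega)$, $\Omega_\rho:=\{x: d(x)\ge\rho\}$, and
$\Phi_t$ is the flow of $a$, that is, $\pt_t\Phi_tx=a(\Phi_tx)$ and $\Phi_0x=x$.

\section{Definition of the test functions. Main results}\label{sec:def}

For every $f\in L_\infty(\Omega)$, problem \eqref{eq:Lu} has a unique solution
$u=L^{-1}f$ in $C(\bar\Omega)\cap W^{2,p}_{\rm loc}(\Omega)$, for all finite $p>n$
\cite[Theorem~9.30]{GT}. We write $u(x)=\ip{G(x,\cdot)}{f}$, where $G\ge0$ is the Green's
function, and introduce the stability constant
\[
 \Theta:=\sup_{x\in\Omega}\|G(x,\cdot)\|_{L_1(\Omega)}=\|L^{-1}1\|_\infty .
\]
The standard way to ensure that $\Theta\le C$ is to assume that
\begin{equation}\label{phi}
 L\phi\ge1\quad\mbox{for some nonnegative }\phi\in C^2(\bar\Omega).
\end{equation}
An affine $\phi$ will do if $b$, or one component of $a$, is bounded away from zero.

Fix $x\in\Omega$. Set $d:=d(x)$, $\gamma(t):=\Phi_tx$, $\ell_0:=(2n\Lambda)^{-1}$ and
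\[
 R_\ell(t):=\min\Bigl\{\sqrt{2n\eps\ell},\;\frac d4+\frac{32n\eps}{d}\,t\Bigr\}.
\]
Let $\ell=\ell(x)$ be the largest of the numbers $\ell_0,\ \ell_0/2,\ \ell_0/4,\ldots$
for which
\begin{equation}\label{ell_def}
 d(\gamma(t))>R_\ell(t)\qquad\mbox{for all }t\in[0,\ell].
\end{equation}
The {\it tube} of $x$ is the compact set
\[
 E_x:=\bigl\{\xi:\ |\xi-\gamma(t)|\le\tfrac56R_\ell(t)\mbox{ for some }t\in[0,\ell]\bigr\}
 \subset\Omega .
\]
Next, with the notation
\[
 y:=\xi-\gamma(t),\qquad s:=\frac{1-e^{-2\Lambda t}}{2\Lambda},\qquad
 \tilde s:=s+t_0,\qquad t_0:=\frac{d^2}{128\,n\eps},
\]
define two Gaussians in the variables $(t,\xi)\in(0,\infty)\times\R^n$ by
\[
 g:=\frac{\exp\{-|y|^2/(4\eps s)\}}{(4\pi\eps\,e^{2\Lambda t}s)^{n/2}},\qquad
 \tilde g:=\frac{\exp\{-|y|^2/(4\eps\,e^{2\Lambda t}\tilde s)\}}{(4\pi\eps\,\tilde s)^{n/2}} .
\]
Let $\lambda:=g(\ell,\gamma(\ell))$, $q:=\lambda+\frac14\tilde g$ and
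$\kappa:=(n+1)\Lambda$. The {\it test function} of $x$ is
\begin{equation}\label{psi_def}
 \psi_x(\xi):=\int_0^\ell k(t,\xi)\,dt,\qquad
 k:=\begin{cases}e^{-\kappa t}\,\bigl[g-q-q\ln(g/q)\bigr]&\mbox{if }g>q,\\
 0&\mbox{otherwise}.\end{cases}
\end{equation}
It involves only elementary functions and the streamline through $x$. Its basic property
is the following mean value identity.

\begin{lem}\label{lem:mv}
The function $\psi_x$ is nonnegative, lies in $W^{1,1}(\Omega)$ and vanishes outside $E_x$.
The function $\omega_x$ given explicitly by \eqref{omega} below is nonnegative, vanishes
outside $E_x$ and satisfies $\int_\Omega\omega_x\le1$. With $Tw(x):=\ip{w}{\omega_x}$,
\begin{equation}\label{mv}
 \ip{Lw}{\psi_x}=w(x)-Tw(x)
\end{equation}
whenever $w\in W^{2,p}_{\rm loc}(\Omega)$, $p>n$, and $Lw$ is locally bounded. The identity
also holds for Lipschitz $w$, with the left-hand side understood as
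$\eps\ip{\nabla w}{\nabla\psi_x}+\ip{bw-a\cdot\nabla w}{\psi_x}$.
\end{lem}

For any other bounded Borel function $w$, we take \eqref{mv} as the definition of
$\ip{Lw}{\psi_x}$. The {\it tested residual} of an approximation $v$ is then
\begin{equation}\label{res}
 r_v(x):=\ip{f-Lv}{\psi_x}=\ip{f}{\psi_x}-v(x)+Tv(x).
\end{equation}

\subsection{A monotone scheme}

Let $\Omega$ be a convex polytope with faces $\cF_1,\ldots,\cF_J$. Denote by $\nu_j$ the
inner unit normal to $\cF_j$ and by $d_j$ the distance to its hyperplane. Assume, for some
$\alpha>0$, that on the whole of each face one of the following holds; the number
$\sigma_j$ is the associated layer width:
\begin{equation}\label{faces}
\begin{array}{lll}
 a\cdot\nu_j\le-\alpha&\mbox{(inflow face)},&\sigma_j:=1,\\
 a\cdot\nu_j=0&\mbox{(characteristic face)},&\sigma_j:=\sqrt\eps,\\
 a\cdot\nu_j\ge\alpha&\mbox{(outflow face)},&\sigma_j:=\eps .
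\end{array}
\end{equation}
This class includes the problem of \cite{FK12,FK22}. Take {\it any} conforming partition
of $\Omega$ into simplices, or into boxes, of diameter at most $h$. Let $V_h$ be the space
of continuous piecewise linear, respectively multilinear, functions that vanish on
$\pt\Omega$. Denote the interior nodes by $x_1,\ldots,x_N$ and the nodal basis by
$\varphi_1,\ldots,\varphi_N$, and set $\rho_j:=\min_id_j(x_i)$. The scheme reads
\begin{equation}\label{scheme}
 U\in V_h:\qquad\ip{LU}{\psi_{x_i}}=\ip{f}{\psi_{x_i}}\quad\mbox{for }i=1,\ldots,N.
\end{equation}
By \eqref{mv}, its matrix is $\mathbf I-\mathbf P$, where
$\mathbf P_{il}=T\varphi_l(x_i)\ge0$.

\begin{thm}\label{thm:mono}
Assume \eqref{phi} and \eqref{faces}. Suppose that either $\phi$ is concave or $h\le h_0$.
Then $\mathbf I-\mathbf P$ is a nonsingular M-matrix with
\begin{subequations}
\begin{equation}\label{Mh}
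 \|(\mathbf I-\mathbf P)^{-1}\|_\infty\le M_h:=C\sum_{j=1}^J\ln(2+\sigma_j/\rho_j),
\end{equation}
and the solution of \eqref{scheme} satisfies
\begin{equation}\label{mono_best}
 \|u-U\|_\infty\le2(1+M_h)\min_{v\in V_h}\|u-v\|_\infty .
\end{equation}
\end{subequations}
Furthermore, $f\ge0$ implies $U\ge0$, and $\|\mathbf P^l\|_\infty\le M_h/l$ for $l\ge1$.
Here $C$ and $h_0>0$ also depend on $\alpha$ and $\|\phi\|_{C^2(\bar\Omega)}$.
\end{thm}

Thus the scheme is linear and monotone, yet almost as accurate as linear interpolation.
It escapes the order barrier for monotone schemes with fixed stencils because the tubes do
not shrink with $h$. The last assertion means that $\lceil2M_h\rceil$ steps of the plain
fixed-point iteration halve the algebraic error.

On the usual layer-adapted meshes, $M_h$ does not depend on $\eps$ at all.

\begin{cor}\label{cor:shishkin}
Let $\Omega=(0,1)^n$ and $a=(a_1,0,\ldots,0)$ with $a_1\ge\alpha$. Consider the
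tensor-product Shishkin mesh with $N_1\in4\mathbb N$ intervals in each direction, and with
layer regions of width $\min\{\frac12,2\alpha^{-1}\eps\ln N_1\}$ at the outflow face and
$\min\{\frac14,\sqrt\eps\ln N_1\}$ at the characteristic faces. Its cells may be split
into simplices in any conforming way without new nodes. Then $M_h\le C\ln N_1$.
If $b$ and $f$ are Lipschitz, then, without any compatibility conditions,
\[
 \|u-U\|_\infty\le C\,N_1^{-1}\ln^2N_1 ,
\]
where $C$ also depends on $\alpha$ and the Lipschitz norms of $b$ and $f$.
\end{cor}

For smoother solutions, \eqref{mono_best} converts the familiar interpolation bound
$CN_1^{-2}\ln^2N_1$, whenever it holds, into $\|u-U\|_\infty\le CN_1^{-2}\ln^3N_1$.

\subsection{General domains and fields}

In the remaining results, only \eqref{assmns} is assumed.

\begin{thm}\label{thm:two}
For $\rho\in(0,1]$, let $M_\rho:=C\,[\Theta+\ln(2/\rho)]$ with a sufficiently large $C$.
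Then every bounded Borel function $v$ on $\Omega$ satisfies
\begin{subequations}
\begin{align}
 |r_v(x)|&\le2\,\|u-v\|_{\infty;E_x}\qquad\mbox{for all }x\in\Omega,\label{eff}\\
 \|u-v\|_\infty&\le M_\rho\,\|r_v\|_{\infty;\Omega_\rho}
 +\|u-v\|_{\infty;\Omega\setminus\Omega_\rho}.\label{rel}
\end{align}
\end{subequations}
\end{thm}

The last term in \eqref{rel} can be absorbed, at the cost of a logarithm.

\begin{cor}\label{cor:two}
Let $v$ be Lipschitz in $\bar\Omega$ and vanish on $\pt\Omega$. Set $\eta:=\|r_v\|_\infty$
and $\mathcal D:=(1+\Theta)\|f\|_{L_\infty}+\|\nabla v\|_{L_\infty}$. Then
\begin{equation}\label{two}
 \tfrac12\eta\le\|u-v\|_\infty\le
 C\,\bigl[\Theta+\ln(2/\eps)+\ln(1+\mathcal D/\eta)\bigr]\,\eta,
\end{equation}
where the right-hand side is read as $0$ if $\eta=0$.
\end{cor}

No mesh, Galerkin orthogonality, data oscillation or additional seminorm enters \eqref{two}.

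\begin{rem}
Neither term of $M_\rho$ can be dropped. For $f=1$ and $v=0$, one has
$\|u-v\|_\infty=\Theta$, while $|r_v|\le\ell_0$ by \eqref{mass} below.
Next, let $\eps=1$, $a=0$, $b=f=0$ and $v=\ln\max\{1,d/\rho\}$. Then $T1=1$ and
$\frac16d(x)\le d(\xi)\le2d(x)$ for $\xi\in E_x$, so $|r_v|\le\ln6$. However, $u-v$
vanishes outside $\Omega_\rho$ and has a maximum norm of order $\ln(1/\rho)$.
\end{rem}

Now let $V_h$ be spanned by any functions $\varphi_1,\ldots,\varphi_N\in C(\bar\Omega)$
that vanish on $\pt\Omega$ and satisfy $\varphi_l(x_i)=\delta_{il}$ at some nodes
$x_i\in\Omega$. Define $\LL$, and choose $\rho\in(0,1]$, so that
\begin{equation}\label{Leb}
 \LL:=\Bigl\|\sum_l|\varphi_l|\Bigr\|_\infty,\qquad
 \sum_l|\varphi_l|\le\tfrac18\quad\mbox{in }\Omega\setminus\Omega_\rho .
\end{equation}
For Lagrange elements of a fixed degree on any simplicial mesh, $\LL$ is bounded in terms
of $n$ and the degree. By an inverse inequality, one can then take $\rho$ proportional to
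the smallest height of an element.

Set $m:=\lceil8\LL M_\rho\rceil$. A {\it walk} from the node $x_i$ starts at $Y_0=x_i$.
The point $Y_{l+1}$ is drawn from the density $\omega_{Y_l}$; with the remaining
probability $1-\int\omega_{Y_l}$, it is a cemetery state. The walk ends at the first index
$m^*$ for which $Y_{m^*}\notin\Omega_\rho$ or $m^*=m$. Let $\Psi_i$ be the average of the
function $\sum_{l<m^*}\psi_{Y_l}$ over $S$ independent walks from $x_i$. It is a finite
combination of the explicit functions \eqref{psi_def}.

\begin{thm}\label{thm:general}
Let $e_h:=\min_{v\in V_h}\|u-v\|_\infty$ and $\beta\in(0,1)$.

{\rm(i)} Any minimiser $U$ of $\|r_v\|_\infty$ over $v\in V_h$ satisfies
$\|u-U\|_\infty\le(1+5M_\rho)\,e_h$.

{\rm(ii)} Let $S\ge512(\LL m)^2[N+\ln(2N/\beta)]$. With probability at least $1-\beta$,
the matrix $\mathbf B_{il}:=\ip{L\varphi_l}{\Psi_i}$ satisfies
$\|\mathbf B-\mathbf I\|_\infty\le\frac38$. Whenever this checkable condition holds,
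the equations $\ip{LU}{\Psi_i}=\ip{f}{\Psi_i}$, $i=1,\ldots,N$, have a unique solution
$U\in V_h$ for every $f$, and
\[
 \|u-U\|_\infty\le(1+4\LL m)\,e_h .
\]

{\rm(iii)} Fix $f$ and an integer $K\ge1$, and let $S\ge512(\LL m)^2\ln(2NK/\beta)$.
Set $U^0:=0$ and $U^{j+1}:=U^j+\sum_i\ip{f-LU^j}{\Psi_i}\,\varphi_i$, drawing new
functions $\Psi_i$ at each step. With probability at least $1-\beta$,
\[
 \|u-U^K\|_\infty\le(1+\LL)(1+2\LL)\,e_h+2^{-K}\LL\,\|u\|_\infty .
\]
\end{thm}

In (iii), the factor in front of $e_h$ contains no logarithm. For fixed $\LL$, the
iteration needs only $O(KNM_\rho^3\ln(2NK/\beta))$ point values of residuals \eqref{res}.

\section{Bounds for the test functions. Proof of Lemma~\ref{lem:mv}}\label{sec:test}

Throughout this section $x$ is fixed, and $s_+(t):=e^{2\Lambda t}s(t)$. The function $s_+$
is increasing and convex with $s_+(0)=0$. We have $s\le t$ and, since $2\Lambda\ell\le1$,
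also $s_+(\ell)\le(e-1)\ell$.

\begin{proof}[Proof of Lemma~\ref{lem:mv}]
(i) {\it Support.} Suppose that $g>q$. From $g>\lambda=(4\pi\eps s_+(\ell))^{-n/2}$, we
get $t<\ell$ and
\[
 |y|^2<2n\eps\,s_+(t)\ln\frac{s_+(\ell)}{s_+(t)}\le\frac{2n\eps\,s_+(\ell)}{e}
 \le(1-e^{-1})\,2n\eps\ell .
\]
From $g>\frac14\tilde g$, we get
\[
 \frac{|y|^2}{4\eps}\,\frac{t_0}{s\tilde s}
 =\frac{|y|^2}{4\eps}\Bigl(\frac1s-\frac1{\tilde s}\Bigr)
 <\ln4+\frac n2\ln\Bigl(1+\frac{t_0}s\Bigr)\le(n\ln4)\,\frac{\tilde s}{s}.
\]
Hence
$|y|^2<(\ln2)\,8n\eps(t_0+t)^2/t_0=(\ln2)\,(\frac14d+32n\eps t/d)^2$.
As $1-e^{-1}<\ln2<(\frac56)^2$, we conclude that $|y|\le\frac56R_\ell(t)$. So $k$ vanishes
for $t\ge\ell$ and for $\xi\notin E_x$.

(ii) {\it The differential inequality.} Let $\cP:=\pt_t-\eps\Delta+a\cdot\nabla$ act in the
variables $(t,\xi)$, and let $\hat a:=a(\xi)-a(\gamma(t))$. For a function of the form
$\hat g=\mu(t)\exp\{-|y|^2/(4\eps\sigma(t))\}$, differentiation gives
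\[
 \frac{\cP\hat g}{\hat g}=\frac{\mu'}\mu+\frac n{2\sigma}
 +\frac{(\sigma'-1)|y|^2}{4\eps\sigma^2}-\frac{\hat a\cdot y}{2\eps\sigma}.
\]
For both $g$ and $\tilde g$, one has $\mu'/\mu=-n/(2\sigma)$. Moreover,
$\sigma'-1=-2\Lambda\sigma$ for $g$, and $\sigma'-1=2\Lambda\sigma$ for $\tilde g$.
Since $|\hat a|\le\Lambda|y|$, it follows that
\begin{equation}\label{subsup}
 \cP g=-\frac{\Lambda|y|^2+\hat a\cdot y}{2\eps s}\,g\le0,\qquad
 \cP\tilde g=\frac{\Lambda|y|^2-\hat a\cdot y}{2\eps\,e^{2\Lambda t}\tilde s}\,\tilde g\ge0 .
\end{equation}
Let $F(g,q):=g-q-q\ln(g/q)$ for $g>q$, and $F:=0$ otherwise. This function is nonnegative
and locally $C^{1,1}$. For $g>q$, one has $F_g=1-q/g$ and $F_q=-\ln(g/q)$, while the
Hessian of $F$ is the quadratic form $q\,(dg/g-dq/q)^2$.
With $L^*w=-\eps\Delta w+\Div(aw)+bw$, we have $\pt_t+L^*=\cP+\Div a+b$.
The chain rule now yields $(\pt_t+L^*)k=-\varpi$ almost everywhere, where $\varpi:=0$ for
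$g\le q$, while for $g>q$
\begin{multline*}
 \varpi:=e^{-\kappa t}\Bigl[\eps q\,\bigl|\nabla\ln(g/q)\bigr|^2-(1-q/g)\,\cP g
 +\tfrac14\ln(g/q)\,\cP\tilde g\Bigr]\\
 +(\kappa-\Div a-b)\,k .
\end{multline*}
Every term is nonnegative, by \eqref{subsup} and $\Div a+b\le\kappa$. We define
\begin{equation}\label{omega}
 \omega_x(\xi):=\int_0^\ell\varpi(t,\xi)\,dt .
\end{equation}

(iii) {\it The identity.} Multiply $(\pt_t+L^*)k=-\varpi$ by $w$ and integrate over
$(\tau,\ell)\times\Omega$. In view of (i), this gives
\begin{equation}\label{parts}
 \ip{k(\tau,\cdot)}{w}=\int_\tau^\ell\bigl[\ip{k}{Lw}+\ip{\varpi}{w}\bigr]\,dt .
\end{equation}
Note that $0\le g-F\le2\sqrt{gq}$. Here $q$ is bounded and
$\int\sqrt{g(\tau,\xi)}\,d\xi\to0$ as $\tau\to0$. So $k(\tau,\cdot)$, like $g(\tau,\cdot)$,
tends to $\delta_x$. For $w=1$, monotone convergence in \eqref{parts} gives
$\ip{b}{\psi_x}+\int\omega_x=1$. For general $w$, dominated convergence then gives \eqref{mv}.

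Finally,
$|\nabla F|\le|\nabla g|+g\,|\nabla q|/q\le2|\nabla g|$, so
$\int|\nabla k|\,d\xi\le C(\eps t)^{-1/2}$. Hence $\psi_x\in W^{1,1}(\Omega)$, and
\eqref{mv} extends to Lipschitz $w$ by mollification.
\end{proof}

The next lemma shows that the cut-off retains a fixed part of the mass.

\begin{lem}\label{lem:mass}
One has
\begin{subequations}
\begin{gather}
 \ell(x)\ge c\min\{d,\,d^2/\eps\},\label{ell_low}\\
 \int_{|\xi-\gamma(t)|\le\sqrt{\eps t}}k(t,\xi)\,d\xi\ge c
 \qquad\mbox{for }0<t\le\ell/64,\label{core}\\
 c\,\ell\le\ip{1}{\psi_x}\le\ell .\label{mass}
\end{gather}
\end{subequations}
\end{lem}

\begin{proof}
Condition \eqref{ell_def} holds if $A\ell+\sqrt{2n\eps\ell}<d$, which yields \eqref{ell_low}.
Next, let $t\le\ell/64$ and $|y|^2\le\eps s$. Then
$g\ge e^{-1/4}(4\pi\eps s_+)^{-n/2}$. Consequently,
$\tilde g\le e^{1/4+n\Lambda t}g\le e^{1/4+1/128}g$ and, by the convexity of $s_+$,
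also $\lambda\le e^{1/4}(t/\ell)^{n/2}g\le\frac18e^{1/4}g$.
So $q\le\frac12g$ and $F\ge\frac12(1-\ln2)\,g$. Integration over $|y|^2\le\eps s$ gives
\eqref{core}. The bounds \eqref{mass} follow from \eqref{core} and from $k\le g$.
\end{proof}

\section{The monotone scheme. Proof of Theorem~\ref{thm:mono}}\label{sec:mono}

Let $I_h$ denote nodal interpolation at all mesh nodes, including those on $\pt\Omega$.
It has nonnegative weights and reproduces affine functions. So Jensen's inequality gives
$I_hz\le z$ for every concave $z$, {\it on every mesh}. We therefore look for a concave barrier.

The convex function $\dist(\cdot,\cF_j)$ is bounded by $Cd_j$ at the vertices of $\Omega$,
and hence in $\bar\Omega$. So there is a constant $\Lambda_1$ such that, in $\bar\Omega$,
\begin{equation}\label{normal}
 a\cdot\nu_j\le-\alpha+\Lambda_1d_j,\qquad
 |a\cdot\nu_j|\le\Lambda_1d_j,\qquad
 a\cdot\nu_j\ge\alpha-\Lambda_1d_j
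\end{equation}
for inflow, characteristic and outflow faces, respectively.

\begin{lem}\label{lem:barrier}
There are a nonnegative concave function $z_0\in C^2(\bar\Omega)$ and constants $C_1$,
$c_1$ such that $z:=z_0+C_1\phi$ satisfies
\[
 \|z\|_\infty\le C\sum_j\ln(2+\sigma_j/\rho_j),\qquad
 z(x_i)-Tz(x_i)\ge c_1\quad\mbox{for }i=1,\ldots,N.
\]
\end{lem}

\begin{proof}
Set $s_j:=d_j+\rho_j$ and $z_j:=\ln[\chi_j(s_j)/\chi_j(\rho_j)]$, where $\chi_j$ and an
auxiliary function $\Gamma_j\geq0$ are given by
\[
\begin{array}{lll}
 \mbox{inflow:}&\chi_j(t)=t,&\Gamma_j=\eps s_j^{-2}+\alpha s_j^{-1},\\[2pt]
 \mbox{characteristic:}&\chi_j(t)=t/(t+\sqrt\eps),&\Gamma_j=\eps s_j^{-2},\\[2pt]
 \mbox{outflow:}&\chi_j(t)=1-e^{-At/\eps},&\Gamma_j=A^2\eps^{-1}(e^{As_j/\eps}-1)^{-2}.
\end{array}
\]
Each $z_j$ is concave, and $0\le z_j\le C\ln(2+\sigma_j/\rho_j)$. We claim that
\[
 Lz_j\ge\Gamma_j-1-\Lambda_1 .
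\]
Indeed, $bz_j\ge0$. For an inflow face, the claim is then immediate from \eqref{normal}.
For a characteristic face, use \eqref{normal} together with $0\le(\ln\chi_j)'\le1/t$ and
$-\eps(\ln\chi_j)''\ge\eps t^{-2}-1$. For an outflow face,
$-\eps\chi_j''-(a\cdot\nu_j)\chi_j'=(A-a\cdot\nu_j)\chi_j'\ge0$, so
$Lz_j\ge\eps(\chi_j'/\chi_j)^2=\Gamma_j$.

Let $z_0:=\sum_jz_j$ and $C_1:=1+J(1+\Lambda_1)$. Then $Lz\ge1+\sum_j\Gamma_j$.
By \eqref{mv}, it remains to show, for each node $x=x_i$, that
\begin{equation}\label{goal}
 \Bigl\langle1+\sum_j\Gamma_j,\ \psi_x\Bigr\rangle\ge c .
\end{equation}
Recall that $\rho_j\le d_j(x)$. Set $\ell_1:=\min\{\ell_0,(\ln2)/(2\Lambda_1)\}$ and
$C_2:=64n/\alpha$. We distinguish three cases for $\ell=\ell(x)$ and $d=d(x)$.

(a) If $\ell\ge\ell_1$, then \eqref{goal} follows from \eqref{mass}.

(b) Let $d\le C_2\eps$, and choose $j$ with $d_j(x)=d$. By \eqref{ell_low},
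$t_1:=\min\{\ell/64,d^2/\eps\}\ge cd^2/\eps$. For $t\le t_1$ and
$|\xi-\gamma(t)|\le\sqrt{\eps t}$, we have $|\xi-x|\le At+\sqrt{\eps t}\le Cd$.
So $s_j(\xi)\le Cd\le C\eps$, and $\Gamma_j(\xi)\ge c\eps/d^2$ for all three types of face.
Now \eqref{core} gives $\ip{\Gamma_j}{\psi_x}\ge c\,t_1\eps/d^2\ge c$.

(c) Let $\ell<\ell_1$ and $d>C_2\eps$. Since \eqref{ell_def} fails for $2\ell$, there is
a first time $t^*\le2\ell$ at which $d(\gamma(t^*))\le R_{2\ell}(t^*)$. The streamline
stays in $\Omega$ up to the time $\max\{t^*,\ell\}$. Choose $j$ so that
$y_j(t):=d_j(\gamma(t))$ satisfies
\begin{equation}\label{touch}
 y_j(t^*)\le R_{2\ell}(t^*).
\end{equation}
Note that $y_j'=a(\gamma)\cdot\nu_j$ and $e^{2\ell\Lambda_1}\le2$.
If $\cF_j$ were an outflow face, then \eqref{normal} would imply
\[
 y_j(t^*)\ge\tfrac12(d+\alpha t^*)>\tfrac14d+32n\eps t^*/d,
\]
which contradicts \eqref{touch}. If $\cF_j$ is characteristic, then \eqref{normal} and
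\eqref{touch} give $y_j\le C\sqrt{\eps\ell}$ on $[0,\ell]$, so $s_j\le C\sqrt{\eps\ell}$
in $E_x$. If $\cF_j$ is an inflow face, then $|y_j'|\le A$ similarly gives
$s_j\le C(\sqrt{\eps\ell}+\ell)$ in $E_x$. In both cases $\Gamma_j\ge c/\ell$ in $E_x$,
and \eqref{goal} follows from \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We have $I_hz\le z+Ch^2$, where the last term is absent if $\phi$ is concave.
Let $\mathbf z\ge0$ be the vector with entries $z(x_i)$. As $z\ge0$ on $\pt\Omega$,
Lemma~\ref{lem:barrier} yields, for a sufficiently small $h_0$,
\[
 (\mathbf P\mathbf z)_i\le T(I_hz)(x_i)\le z(x_i)-\tfrac12c_1 .
\]
Hence $\sum_{l\ge0}\mathbf P^l\one\le2\mathbf z/c_1$. So
$(\mathbf I-\mathbf P)^{-1}=\sum_l\mathbf P^l$ exists, is nonnegative and satisfies
\eqref{Mh}. Since $\psi_x\ge0$, it follows that $f\ge0$ implies $U\ge0$.
Since $\mathbf P\one\le\one$, the vectors $\mathbf P^l\one$ are nonincreasing in $l$, which gives
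$l\,\|\mathbf P^l\|_\infty\le M_h$.

Next, \eqref{mv} gives $u(x_i)-Tu(x_i)=\ip{f}{\psi_{x_i}}$. Subtracting \eqref{scheme},
we find that $w:=I_hu-U\in V_h$ satisfies
\[
 w(x_i)-Tw(x_i)=T(u-I_hu)(x_i).
\]
Therefore $\|w\|_\infty\le M_h\|u-I_hu\|_\infty$. Finally,
$\|u-I_hu\|_\infty\le2\|u-v\|_\infty$ for all $v\in V_h$, and \eqref{mono_best} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shishkin}]
In this proof, $x_1,\ldots,x_n$ denote coordinates and $j\ge2$ a crosswind direction.
We take $\phi=(1-x_1)/\alpha$. For each face, the nearest interior node is at a distance of
at least $c/N_1$ times the layer width in \eqref{faces}, so $M_h\le C\ln N_1$.

Let $Z_1:=e^{-\alpha x_1/(2\eps)}$ and
$Z_j:=e^{-x_j/\sqrt\eps}+e^{-(1-x_j)/\sqrt\eps}$. It suffices to show that
\begin{equation}\label{grad}
 |\pt_1u|\le C(1+\eps^{-1}Z_1),\qquad|\pt_ju|\le C(1+\eps^{-1/2}Z_j).
\end{equation}
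Indeed, integration of \eqref{grad} shows that $u$ varies by at most $CN_1^{-1}\ln N_1$
on each cell, and then \eqref{mono_best} applies.

The bounds \eqref{grad} follow by a standard barrier argument. Odd reflection gives
$u\in W^{2,p}(\Omega)$ for all finite $p$, so $u\in C^1(\bar\Omega)$. It also gives
\eqref{grad} when $\eps$ is bounded away from zero, so we may assume that $\eps$ is small.
First, $|u|\le C\phi$. Next, apply the barrier $1-e^{-2Ax_1/\eps}$ in the strip $x_1<\eps$,
and the barrier $2\hat x-\hat x^2$, with $\hat x=x_j/\sqrt\eps$, in the strip $\hat x<1$;
the face $x_j=1$ is treated likewise. This bounds the normal derivatives, while the
tangential derivatives vanish, so \eqref{grad} holds on $\pt\Omega$.

Now let $Z_0:=e^{2(\Lambda+1)(1-x_1)/\alpha}$. For small $\eps$,
\[
 LZ_0\ge(\Lambda+1)Z_0,\qquad LZ_1\ge\tfrac14\alpha^2\eps^{-1}Z_1\ge\Lambda Z_1,
 \qquad L(Z_0Z_j)\ge0 .
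\]
In particular, $L-\pt_1a_1$ has the positive strict supersolution $Z_0$ and so obeys the
comparison principle. The derivatives of $u$ lie in $W^{2,p}_{\rm loc}(\Omega)$ and satisfy
\[
 (L-\pt_1a_1)\,\pt_1u=\pt_1f-u\,\pt_1b,\qquad
 L\,\pt_ju=\pt_jf-u\,\pt_jb+\pt_ja_1\,\pt_1u .
\]
Comparing $\pt_1u$ with $C(Z_0+\eps^{-1}Z_1)$, and then $\pt_ju$ with
$C(Z_0+Z_1+\eps^{-1/2}Z_0Z_j)$, yields \eqref{grad}.
\end{proof}

\section{Green's function near the boundary. Proof of Theorem~\ref{thm:two}}\label{sec:two}

In a general domain, we have no explicit barrier. Instead, we use a bound for the Green's
function on the set of points whose streamlines pass close to the boundary,
\[
 \cA_\tau:=\bigl\{\xi\in\Omega:\ d(\Phi_t\xi)\le\sqrt{\eps\tau}
 \mbox{ for some }t\in[-\tau,\tau]\bigr\}.
\]

\begin{lem}\label{lem:green}
For all $\tau>0$,
\[
 Q(\tau):=\sup_{x\in\Omega}\int_{\cA_\tau}G(x,\xi)\,d\xi\le C(\tau+\Theta\tau^2).
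\]
\end{lem}

\begin{proof}
Let $X_t$ solve $dX_t=a(X_t)\,dt+\sqrt{2\eps}\,dW_t$ with $X_0=x$, where $W_t$ is a
standard Brownian motion, and let $\zeta$ be its exit time from $\Omega$. It\^o's formula
for $W^{2,p}$ functions \cite[Section~2.10]{Kry80} gives the Feynman--Kac representation
\begin{equation}\label{FK}
 \ip{G(x,\cdot)}{w}=\EE_x\int_0^\zeta e^{-\int_0^tb(X_{t'})\,dt'}\,w(X_t)\,dt
\end{equation}
for bounded Borel $w$. Set $W^*_t:=\max_{t'\le t}|W_{t'}|$. For $\Lambda t\le1$, Gronwall's
inequality yields
\begin{equation}\label{dev}
 |X_t-\Phi_tx|\le4\sqrt\eps\,W_t^*,\qquad
 |X_t-\Phi_tx-\sqrt{2\eps}\,W_t|\le4\Lambda t\sqrt\eps\,W_t^* .
\end{equation}
Let $3\Lambda\tau\le1$. For an integer $j_0\ge1$, to be chosen below, define
\[
 D(x):=(\eps\tau)^{-1/2}\min_{\tau\le t\le3\tau}d(\Phi_tx),\qquad
 \mathcal N:=\{x\in\Omega:\ D(x)\le2^{j_0}\}.
\]

(i) {\it Starting points outside $\mathcal N$.} If $X_{2\tau}\in\cA_\tau$, then
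$d(\Phi_tX_{2\tau})\le\sqrt{\eps\tau}$ for some $|t|\le\tau$. As $\Phi_t$ has a Lipschitz
constant of at most $2$, \eqref{dev} implies that $D(x)\le1+8W^*_{2\tau}/\sqrt\tau$.
The law of the right-hand side does not depend on $\tau$ and has a finite sixth moment.
So $\PP_x(X_{2\tau}\in\cA_\tau)\le CD(x)^{-6}$. Note also that $D(x)\le2^j$, with $j\ge1$,
implies $x\in\cA_{4^j\tau}$. Consequently, for $x\in\Omega$,
\begin{equation}\label{far}
 \PP_x(X_{2\tau}\in\cA_\tau)\le\one_{\mathcal N}(x)
 +C_3\sum_{j>j_0}64^{-j}\,\one_{\cA_{4^j\tau}}(x),
\end{equation}
where $C_3$ depends only on $n$. We fix $j_0$ so that $C_3\sum_{j>j_0}4^{-j}\le\frac12$.

(ii) {\it Starting points in $\mathcal N$.} As $\Omega$ is Lipschitz, each ball of radius
$r\le1$ centred outside $\Omega$ contains a ball of radius $c_0r$ disjoint from $\Omega$.
So for $x\in\mathcal N$, there are $t\in[\tau,3\tau]$ and $\xi_1$ such that
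$|\xi_1-\Phi_tx|\le(2^{j_0}+1)\sqrt{\eps\tau}$ and the ball of radius $c_0\sqrt{\eps\tau}$
about $\xi_1$ is disjoint from $\Omega$. By Brownian scaling, the event
\[
 |\Phi_tx+\sqrt{2\eps}\,W_t-\xi_1|<\tfrac12c_0\sqrt{\eps\tau}
\]
has probability at least $2p_0$, for some $p_0=p_0(n,j_0,c_0)>0$. Choose $C_4$ so that
$\PP(W^*_{3\tau}>C_4\sqrt\tau)\le p_0$, and let
$\tau\le\tau_0:=\min\{1/(3\Lambda),\,c_0/(24\Lambda C_4)\}$. The second bound in
\eqref{dev} then shows that $X_t\notin\Omega$ with probability at least $p_0$. Thus
\[
 \PP_x(\zeta\le3\tau)\ge p_0\qquad\mbox{for }x\in\mathcal N .
\]
Now start from any $x\in\Omega$. Let $\zeta_1$ be the first time at which $X_t$ lies in the
relatively closed set $\mathcal N$, and let $\zeta_{i+1}$ be the first such time not earlier
than $\zeta_i+3\tau$. By the strong Markov property,
$\PP_x(\zeta_i<\zeta)\le(1-p_0)^{i-1}$. The time spent in $\mathcal N$ before $\zeta$ is
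covered by the intervals $[\zeta_i,\zeta_i+3\tau]$, so \eqref{FK} yields
\begin{equation}\label{near}
 \int_{\mathcal N}G(x,\xi)\,d\xi\le3\tau/p_0 .
\end{equation}

(iii) {\it A recursion over scales.} In \eqref{FK} with $w=\one_{\cA_\tau}$, the times
$t\le2\tau$ contribute at most $2\tau$. For later times, we use $b\ge0$ and the Markov
property at the time $t-2\tau$, and obtain
\[
 \int_{\cA_\tau}G(x,\xi)\,d\xi\le2\tau+\int_\Omega G(x,\xi)\,
 \PP_\xi(X_{2\tau}\in\cA_\tau)\,d\xi .
\]
Combining this with \eqref{far} and \eqref{near}, we arrive at
\[
 Q(\tau)\le C\tau+C_3\sum_{j>j_0}64^{-j}\,Q(4^j\tau)\qquad\mbox{for }\tau\le\tau_0 .
\]
For $\tau>\tau_0$, we simply have $Q(\tau)\le\Theta\le\tau_0^{-2}\Theta\tau^2$.
Fix any $\tau_*>0$, and let $Q^*$ be the supremum of $Q(\tau)/(\tau+\Theta\tau^2)$ over
$\tau\ge\tau_*$; it is finite as $Q\le\Theta$. For such $\tau$, one has
$Q(4^j\tau)\le16^jQ^*(\tau+\Theta\tau^2)$. The choice of $j_0$ now gives
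$Q^*\le\max\{\tau_0^{-2},\,C+\frac12Q^*\}$. So $Q^*\le C$, independently of $\tau_*$.
\end{proof}

\begin{lem}\label{lem:z}
There is a function $z\in C(\bar\Omega)$ such that $0\le z\le M_\rho$ in $\Omega$ and
$z-Tz\ge1$ in $\Omega_\rho$.
\end{lem}

\begin{proof}
Let $x\in\Omega_\rho$ and $\ell=\ell(x)$. By \eqref{ell_low}, $\ell\ge c\rho^2$. So $\ell$
lies in a fixed set $\mathcal S$ of at most $C\ln(2/\rho)$ numbers of the form $2^{-j}\ell_0$.

Suppose that $\ell<\ell_0$. Then $d(\gamma(t^*))\le2\sqrt{n\eps\ell}$ for some
$t^*\in[0,2\ell]$. Each $\xi\in E_x$ lies within $\sqrt{2n\eps\ell}$ of some $\gamma(t)$
with $t\in[0,\ell]$. As $e^{2\Lambda\ell}\le2$, we get
\[
 d(\Phi_{t^*-t}\,\xi)\le2\sqrt{n\eps\ell}+2\sqrt{2n\eps\ell}\le\sqrt{25n\eps\ell},
 \qquad\mbox{so}\quad E_x\subset\cA_{25n\ell}.
\]
Now set
\[
 z:=C_5\,L^{-1}\Bigl(\ell_0^{-1}+\sum_{\tau\in\mathcal S}\tau^{-1}\one_{\cA_{25n\tau}}\Bigr).
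\]
Then $Lz\ge C_5/\ell$ in $E_x$, whether $\ell<\ell_0$ or $\ell=\ell_0$. By \eqref{mv} and
\eqref{mass}, $z(x)-Tz(x)\ge1$ for a suitable $C_5$. Finally, Lemma~\ref{lem:green} gives
$0\le z\le C\Theta+C\sum_{\tau\in\mathcal S}(1+\Theta\tau)\le C[\Theta+\ln(2/\rho)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $w:=u-v$. By \eqref{mv}, $r_v=w-Tw$, which gives \eqref{eff}.
To prove \eqref{rel}, take any $\eta'>\|r_v\|_{\infty;\Omega_\rho}$ and set
\[
 \bar w:=\pm w-\|w\|_{\infty;\Omega\setminus\Omega_\rho}-\eta'z .
\]
Then $\bar w\le0$ in $\Omega\setminus\Omega_\rho$. In $\Omega_\rho$, Lemma~\ref{lem:z} and
$T1\le1$ give $\bar w\le T\bar w-(\eta'-\|r_v\|_{\infty;\Omega_\rho})$. If $\sup\bar w$ were
positive, then $T\bar w\le\sup\bar w$ would lead to $\sup\bar w<\sup\bar w$.
So $\bar w\le0$, and \eqref{rel} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
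In the stretched variable $x/\eps$, the equation has uniformly bounded coefficients and the
right-hand side $\eps f$, and the domain satisfies a uniform exterior cone condition.
The boundary H\"older estimate \cite[Theorem~8.27]{GT} therefore gives
\[
 |u(x)|\le C\,(d(x)/\eps)^\theta\,\bigl(\|u\|_\infty+\eps\|f\|_{L_\infty}\bigr)
\]
with an exponent $\theta\in(0,1]$ independent of $\eps$. Also,
$\|u\|_\infty\le\Theta\|f\|_{L_\infty}$ and $|v|\le d\,\|\nabla v\|_{L_\infty}$.
So for $\rho\le\eps$, the last term in \eqref{rel} is at most $C(\rho/\eps)^\theta\mathcal D$.
If $\eta>0$, choose $\rho=\eps(1+\mathcal D/\eta)^{-1/\theta}$; if $\eta=0$, let $\rho\to0$.
\end{proof}

\section{General trial spaces. Proof of Theorem~\ref{thm:general}}\label{sec:general}

By \eqref{Leb}, all nodes lie in $\Omega_\rho$. The walks are well defined, since $\ell(x)$,
and hence $\omega_x(\xi)$, are Borel functions of their arguments.

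\begin{lem}\label{lem:walk}
For any fixed bounded Borel function $w$ and any $i$, the inequality
\begin{equation}\label{walk}
 \bigl|\ip{Lw}{\Psi_i}-w(x_i)\bigr|\le\|w\|_{\infty;\Omega\setminus\Omega_\rho}
 +\frac{\|w\|_\infty}{4\LL}
\end{equation}
fails with probability at most $2\exp\{-S/(512\LL^2m^2)\}$. Moreover, one always has
$|\ip{Lw}{\Psi_i}|\le2m\|w\|_\infty$.
\end{lem}

\begin{proof}
One walk contributes $\Sigma(w):=\sum_{l<m^*}(w-Tw)(Y_l)$, and
$|\Sigma(w)|\le2m\|w\|_\infty$. Let all functions vanish at the cemetery state. For $l<m^*$,
the conditional expectation of $w(Y_{l+1})$ given $Y_0,\ldots,Y_l$ is $Tw(Y_l)$. Hence
\[
 \EE\,\Sigma(w)=w(x_i)-\EE\,w(Y_{m^*}).
\]
For the function $z$ of Lemma~\ref{lem:z}, this gives $\EE\,m^*\le M_\rho$. So
$\PP(m^*=m)\le M_\rho/m\le1/(8\LL)$, and
\[
 |\EE\,w(Y_{m^*})|\le\|w\|_{\infty;\Omega\setminus\Omega_\rho}+\|w\|_\infty/(8\LL).
\]
By Hoeffding's inequality \cite{Hoe63}, the mean of $S$ independent variables with values
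in an interval of length $\mu$ differs from its expectation by more than $t$ with
probability at most $2e^{-2St^2/\mu^2}$. It remains to take $\mu=4m\|w\|_\infty$ and
$t=\|w\|_\infty/(8\LL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $w\in V_h$, let $|w|_h:=\max_i|w(x_i)|$. By \eqref{Leb},
\begin{equation}\label{nodal}
 \|w\|_\infty\le\LL\,|w|_h,\qquad
 \|w\|_{\infty;\Omega\setminus\Omega_\rho}\le\tfrac18|w|_h .
\end{equation}
Let $v\in V_h$ be a best approximation of $u$.

(i) Apply \eqref{rel} with $f=0$ to $U-v$, and use \eqref{nodal} and \eqref{eff}. This gives
\[
 \tfrac78\|U-v\|_\infty\le M_\rho\|r_U-r_v\|_\infty\le2M_\rho\|r_v\|_\infty\le4M_\rho\,e_h .
\]

(ii) Apply Lemma~\ref{lem:walk} to all $N$ nodes and all $2^N$ functions
$w=\sum_l\pm\varphi_l$. With probability at least $1-\beta$, all the inequalities
\eqref{walk} hold. By \eqref{nodal}, their right-hand sides are at most $\frac38$, so
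$\|\mathbf B-\mathbf I\|_\infty\le\frac38$. In that case
$\|\mathbf B^{-1}\|_\infty\le\frac85$. As $\ip{L(U-v)}{\Psi_i}=\ip{L(u-v)}{\Psi_i}$, the
last assertion of Lemma~\ref{lem:walk} gives $|U-v|_h\le\frac{16}5m\,e_h$.
The error bound now follows from \eqref{nodal}.

(iii) Let $I_hu:=\sum_iu(x_i)\varphi_i$, and note that
$e_I:=\|u-I_hu\|_\infty\le(1+\LL)e_h$. The functions $w^j:=I_hu-U^j$ satisfy
\[
 w^{j+1}(x_i)=(u-U^j)(x_i)-\ip{L(u-U^j)}{\Psi_i}.
\]
The walks used at step $j$ are independent of $U^j$. So, with probability at least
$1-\beta$, inequality \eqref{walk} holds for $w=u-U^j$ at all nodes and all $K$ steps.
As $u-U^j=(u-I_hu)+w^j$ and $\LL\ge1$, \eqref{nodal} then yields
\[
 |w^{j+1}|_h\le\tfrac54e_I+\tfrac38|w^j|_h .
\]
Thus $|w^K|_h\le2e_I+2^{-K}\|u\|_\infty$. Combining this with
$\|u-U^K\|_\infty\le e_I+\LL|w^K|_h$ completes the proof.
\end{proof}

\section{Generalisations and limitations}\label{sec:final}

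The identity \eqref{mv} does not involve the boundary. So Theorem~\ref{thm:two} remains
valid, with the same proof, for arbitrary continuous Dirichlet data. The same is true of
the bound $\|u-U\|_\infty\le(1+M_h)\|u-I_hu\|_\infty$ for the scheme \eqref{scheme},
if $U$ interpolates the data at the boundary nodes.

Some questions are not settled here.
First, a tube may meet many elements, so the matrix $\mathbf P$ is not sparse in general,
and one value of $r_v$ may involve a large part of the mesh.
Second, streamlines, integrals and samples have been treated as exact. By \eqref{Mh},
perturbations of size $\mu\le1/(2M_h)$ in $\mathbf P$ and in the right-hand side, measured
in $\|\cdot\|_\infty$, change $U$ by at most $2M_h\mu(1+\|U\|_\infty)$. However, we have
not analysed particular quadrature rules or their cost.
Third, the estimator in \eqref{two} is a supremum over all points of $\Omega$.
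Lemma~\ref{lem:walk} estimates the error at any one chosen point from polylogarithmically
many values of $r_v$, but we give no finite sampling rule of $\eps$-independent size for
the supremum.
Finally, monotonicity has been obtained only in the setting of Theorem~\ref{thm:mono};
in general geometry our methods are either nonlinear or randomised.

\end{document}
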